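\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\usepackage[margin=1.05in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{thmZ}{Theorem Z}
\numberwithin{equation}{section}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\e}{\varepsilon}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\LL}{\mathcal{L}}
\renewcommand{\bar}{\overline}

\begin{document}

\title[Odd order character sums over many intervals]{Odd order character sums over many intervals and a variational P\'olya--Vinogradov inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a primitive character $\chi$ modulo $q$, let $V_\rho(\chi)$ be the largest $\ell^\rho$ norm of the sums of $\chi$ over a family of disjoint subintervals of $[1,q]$. This quantity dominates $M(\chi)=\max_t|\sum_{n\le t}\chi(n)|$. Using the recent zero-free half-plane for Dirichlet $L$-functions, we show that $V_\rho(\chi)\ll_\rho\sqrt q\log\log q$ for all $\rho>2$, and that $M(\chi)\le(\cos(\pi/2g)/\sqrt{12}+o(1))\sqrt q\log\log q$ when $\chi$ has fixed odd order $g$. For such characters we prove on GRH that
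$$V_\rho(\chi)\ll\sqrt q\,(\log_2q)^{1-\delta_g}(\log_3q)^{-\frac14+\frac1{2\rho}}(\log_5q)^{\delta_g},\qquad\delta_g=1-\tfrac g\pi\sin\tfrac\pi g.$$
We show unconditionally that this is attained for every $\rho>2$, and that the saving for odd order disappears at $\rho=2$. Both facts come from sharp estimates, uniform in $g$ and $K$, for the sum of the squares of the character sums over $K$ disjoint intervals.
\end{abstract}

\maketitle

\section{Introduction}

Let $\chi$ be a primitive Dirichlet character of conductor $q\ge16$, and write $\log_j$ for the $j$-fold iterated logarithm. The size of the partial sums of $\chi$ is traditionally measured by
$$M(\chi):=\max_{t\le q}\Big|\sum_{n\le t}\chi(n)\Big|.$$
The P\'olya--Vinogradov inequality states that $M(\chi)\ll\sqrt q\log q$. On the Generalized Riemann Hypothesis (GRH), Montgomery and Vaughan \cite{MV2} replaced $\log q$ by $\log_2q$, which is the order reached by Paley's quadratic characters \cite{Pa}.

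Granville and Soundararajan \cite{GS} found that both bounds can be lowered when $\chi$ has odd order $g\ge3$. Goldmakher \cite{Go} obtained the exponent $1-\delta_g+o(1)$, where
$$\delta_g:=1-\frac g\pi\sin\frac\pi g,$$
and Lamzouri and Mangerel \cite{LM} then proved, for fixed $g$, that
\begin{equation}\label{LMB}
\frac{M(\chi)}{\sqrt q}\ll\begin{cases}(\log q)^{1-\delta_g}(\log_2q)^{-1/4+\e}&\text{unconditionally},\\(\log_2q)^{1-\delta_g}(\log_3q)^{-1/4}(\log_4q)^{O(1)}&\text{on GRH}.\end{cases}
\end{equation}
Mangerel \cite{Ma} sharpened the conditional estimate to
\begin{equation}\label{MAN}
M(\chi)\ll_g\sqrt q\,(\log_2q)^{1-\delta_g}(\log_3q)^{-1/4}(\log_5q)^{\delta_g},
\end{equation}
and showed that this order is attained. Dong and Wang \cite{DW} located the constant in \eqref{MAN} within a factor of $2$, and replaced $(\log_2q)^\e$ by $(\log_3q)^{\delta_g}$ in the first part of \eqref{LMB}.

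These results concern a single interval. In this paper we bound the sums of $\chi$ over many intervals at once. For an integer $K\ge1$ and $2\le\rho\le\infty$, define
$$M_K(\chi):=\max\Big(\sum_{j=1}^K\Big|\sum_{n\in I_j}\chi(n)\Big|^2\Big)^{1/2},\qquad V_\rho(\chi):=\max\Big(\sum_j\Big|\sum_{n\in I_j}\chi(n)\Big|^\rho\Big)^{1/\rho}.$$
Both maxima are over pairwise disjoint, possibly empty, intervals $I_j\subset[1,q]$. In the second their number is unrestricted, so $V_\rho(\chi)$ is the $\rho$-variation of the partial sums. Both quantities are at least $M(\chi)$, and $M_1(\chi)=V_\infty(\chi)\le2M(\chi)$. Variational bounds on average over characters were given by Lewko and Lewko \cite{LL}. For one character, the large sieve gives $V_2(\chi)\ll\sqrt q\log q$, and interpolating this with \eqref{MAN} loses a power of $\log q$ for every finite $\rho$.

Our first theorem uses the following result \cite[Theorem 1.1]{OA}; see also \cite{Liu}.

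\begin{thmZ}[OpenAI]
No Dirichlet $L$-function has a zero with $\re(s)>7/8$.
\end{thmZ}

\noindent As \cite{OA} is a recent preprint, we note that only Theorems \ref{UNC} and \ref{FRI} depend on it. Theorem \ref{COND} assumes GRH, which implies it, and Theorem \ref{LOW} is independent of it.

\begin{thm}\label{UNC}
Let $\chi$ be any primitive character modulo $q$. For all $K\ge1$ and $2<\rho\le\infty$,
\begin{equation}\label{UNC1}
M_K(\chi)\ll\sqrt q\,\log(2K)\log_2q\qquad\text{and}\qquad V_\rho(\chi)\ll\frac\rho{\rho-2}\sqrt q\log_2q.
\end{equation}
If $\chi$ has odd order $g\ge3$, then
\begin{equation}\label{UNC2}
M(\chi)\le\frac{\cos(\pi/2g)}{\sqrt{12}}\sqrt q\log_2q+O\big(\sqrt q\,(\log_2q)^{1-\delta_g}\big).
\end{equation}
\end{thm}

Here and below, implied constants are absolute unless indicated otherwise. In particular, they do not depend on $g$. The case $K=1$ of \eqref{UNC1} is what Theorem Z gives when inserted in the method of \cite{MV2}, and we claim no novelty for it. By Paley's examples, the bound for $V_\rho(\chi)$ is best possible for each fixed $\rho>2$. For cubic characters the constant in \eqref{UNC2} is $1/4$.

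Our main result determines, on GRH, the maximal order of $M_K(\chi)$ and $V_\rho(\chi)$ for characters of odd order. Put
$$\LL:=1+\frac{\sqrt{\log_3q}}g,\qquad\Theta(K,m):=\min\Big(1,\frac Km\Big)^{1/2}\Big(\log\Big(2+\frac Km+\log m\Big)\Big)^{\delta_g}.$$

\begin{thm}\label{COND}
Assume GRH, and let $\chi$ be a primitive character of conductor $q$ and of any odd order $g\ge3$. If $B\ge1$ and $K\le(\log q)^B$, then
\begin{equation}\label{CONDK}
M_K(\chi)\ll_B\sqrt q\,(\log_2q)^{1-\delta_g}\,\Theta(K,\LL).
\end{equation}
If $2+1/\log_2q\le\rho\le\infty$, then
\begin{equation}\label{CONDV}
V_\rho(\chi)\ll\sqrt q\,(\log_2q)^{1-\delta_g}\,\LL^{\frac1\rho-\frac12}\Big(\frac\rho{\rho-2}+\log(2+\log\LL)\Big)^{\delta_g}.
\end{equation}
\end{thm}

\begin{thm}\label{LOW}
Let $B\ge1$, let $N$ be large, and let $3\le g\le(\log N)^{1/10}$ be odd. For each $K\le(\log N)^B$ there is a primitive character of order $g$ and conductor $q\in[\sqrt N,N]$ for which \eqref{CONDK} holds with $\gg_B$ in place of $\ll_B$. For each $\rho\ge2+1/\log_2N$ there is such a character for which \eqref{CONDV} holds with $\gg$ in place of $\ll$.
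\end{thm}

For fixed $g$ and $\rho$, the estimate \eqref{CONDV} is the one in the abstract, and \eqref{MAN} is its endpoint $\rho=\infty$. The two theorems also show how the saving for odd order is used up as intervals are added. The trivial bound $M_K\le\sqrt KM_1$ has the right order until $K\asymp\LL$. The maximal order then stays level until $K\asymp\LL\log(2\LL)$. After that it grows like $(\log(2K/\LL))^{\delta_g}$, and reaches Paley's order when $K\asymp\log q$. In particular, $V_2(\chi)\gg\sqrt q\log_2q$ for infinitely many characters of each odd order $g\ge3$.

Two questions remain open. We have not removed GRH from Theorem \ref{COND}, even for $K=1$. The obstacle is the sum over primes \eqref{T1} below, which produces the main term of \eqref{UNC2}. We also do not know whether $V_2(\chi)\ll\sqrt q\log_2q$ on GRH.

The upper bounds for odd order rest on an inequality for multiplicative functions. For a $1$-periodic function $F$, let
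$$[F]_K:=\sup\Big(\sum_{j\le K}|F(\beta_j)-F(\alpha_j)|^2\Big)^{1/2},\qquad[F]:=\sup_K\,[F]_K,$$
the first supremum being over $0\le\alpha_1\le\beta_1\le\alpha_2\le\dots\le\beta_K\le1$. Let $\mu_g$ be the group of $g$-th roots of unity, and let $\mc F_g$ be the class of completely multiplicative functions with values in $\mu_g\cup\{0\}$. Let $\mc S(y)$ be the set of $y$-friable integers, that is, those with no prime factor above $y$. Given $f\in\mc F_g$, put
$$F_y(\alpha):=\sum_{n\in\mc S(y)}\frac{f(n)}n\sin(2\pi n\alpha).$$

\begin{thm}\label{FRI}
Let $g\ge3$ be odd, $f\in\mc F_g$, $y\ge16$ and $K\le y$. Then
$$[F_y]_K\ll(\log y)^{1-\delta_g}\,\Theta\big(K,\,1+g^{-1}\sqrt{\log_2y}\big).$$
\end{thm}

\section{Detailed statement of results}

We write $e(x)=e^{2\pi ix}$, $\delta=\delta_g$ and $\kappa=1-\delta_g$, so that $0.826<\kappa<1$. We use P\'olya's expansion (see \cite[Section 9.4]{MVb})
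\begin{equation}\label{POL}
\sum_{n\le\alpha q}\chi(n)=\frac{\tau(\chi)}{2\pi i}\sum_{1\le|n|\le Z}\frac{\bar\chi(n)}n\big(1-e(-n\alpha)\big)+O\Big(1+\frac{q\log q}Z\Big),
\end{equation}
in which $|\tau(\chi)|=\sqrt q$. A character of odd order is even, and the main term then equals $\pi^{-1}\tau(\chi)\sum_{n\le Z}\bar\chi(n)\sin(2\pi n\alpha)/n$.

The argument of \cite{GS,Go,LM} estimates this series at one point. It approximates the point by a rational and expands in characters to the denominator. Applied at $2K$ points, this multiplies the errors by $\sqrt K$, which can be far larger than the bound we want. We therefore carry out each step in $\ell^2$.

Let $f\in\mc F_g$, let $y$ be large, and let $K\le y$. Set
\begin{equation}\label{PAR}
R=(K\log y)^{20},\quad z=R^4,\quad u=\frac{\log y}{\log z},\quad A=z^{\log u},\quad k_0=\Big\lceil\frac{(\log y)^2}{\log A}\Big\rceil,
\end{equation}
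and suppose that $u\ge10$, so that $z^2\le A\le y$. Let $\mc B$ be the set of positive integers whose prime factors all lie in $(z,y]$. For $\lambda\in[1,2]$ and $1\le k\le k_0$, put $\mc B_k=\mc B\cap(\lambda A^k,\lambda A^{k+1}]$ and
$$P_k(\alpha):=\sum_{b\in\mc B_k}\frac{f(b)}bF_z(b\alpha),\qquad B_k(\psi):=\sum_{b\in\mc B_k}\frac{f(b)\psi(b)}b.$$
The parameter $\lambda$ serves only to average away boundary terms. Let $\FF_R\subset\mb R/\mb Z$ be the set of fractions with denominator at most $R$. For a function $P$, let $E_kP$ be the step function which equals $P(\theta)$ within distance $A^{-k}$ of each $\theta\in\FF_R$, and vanishes elsewhere. Our first step reduces the problem to these fractions, at a cost of only a power of $\log K$.

\begin{pro}\label{STEP}
Uniformly for $\lambda\in[1,2]$, we have
$$\Big[F_y-\sum_{k=1}^{k_0}E_kP_k\Big]_K\ll\sqrt{u\log u}\,\log z.$$
\end{pro}

On $\FF_R$, the function $P_k$ is a combination of orthogonal vectors with coefficients $B_k(\psi)$. The second step is a bound of Hal\'asz type for all these coefficients together. It is a logarithmically averaged relative of the pretentious large sieve of Granville, Harper and Soundararajan \cite{GHS}.

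\begin{pro}\label{HAL}
Let $\Psi$ be a set of primitive characters of conductor at most $R$, and let
$$G(X):=\max_{\psi\in\Psi}\max_{|t|\le u^2}\exp\Big(\re\sum_{z<p\le X}\frac{f(p)\psi(p)}{p^{1+it}}\Big).$$
Then, with $X$ running over those of $y,y^{1/2},y^{1/4},\dots$ which exceed $z$,
$$\int_1^2\sum_{k=1}^{k_0}\Big(\sum_{\psi\in\Psi}|B_k(\psi)|^2\Big)^{1/2}d\lambda\ll\sum_X\big(1+G(X)\big).$$
\end{pro}

The order of $\chi$ enters through the function $H(w):=\max_{\zeta\in\mu_g}\re(\zeta w)\ge0$. Since $H(e^{i\theta})$ has period $2\pi/g$ and equals $\cos\theta$ for $|\theta|\le\pi/g$, we have
\begin{equation}\label{FOU}
H(e^{i\theta})=\sum_{j\in\mb Z}\gamma_je^{igj\theta},\qquad\gamma_j=\frac{(-1)^{j+1}\kappa}{g^2j^2-1}.
\end{equation}
This expansion, and the negativity of $\gamma_j$ for even $j\ne0$, are used in \cite[Section 2]{DW}. A discrete version appears in \cite{Ma}.

For the lower bound, \cite[Proposition 3.1]{LM} tests \eqref{POL} against a character $\psi$ at the fractions $c/m$. We test it at the fractions of denominator $m\ell$ with $\ell\le D$, using weights like those of Selberg's sieve. The effect is to replace the Euler factors of $L(1,\bar\chi\psi)$ at the primes $p\le D$ by those of the zeta function.

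\begin{pro}\label{LOWL}
Let $\chi$ be an even primitive character modulo $q$, and let $\psi$ be an odd primitive character whose conductor $m$ is a power of $2$. Suppose that $D\ge1$, that $mD^2\le\min(K,q)$, and that no prime $p\le D$ divides $q$. Then
$$\frac{M_K(\chi)}{\sqrt q}+\log(mD)\gg\log(2D)\,|L(1,\bar\chi\psi)|\exp\Big(-\re\sum_{p\le D}\frac{\bar\chi(p)\psi(p)}p\Big).$$
\end{pro}

\section{A lower bound for $M_K(\chi)$: Proofs of Proposition \ref{LOWL} and Theorem \ref{LOW}}

\begin{proof}[Proof of Proposition \ref{LOWL}]
Put $f=\bar\chi$, and let $\ell$ run over the odd squarefree integers up to $D$. With $c_\ell(n)$ denoting Ramanujan's sum, define
$$\nu(\ell)=\prod_{p\mid\ell}\big(f(p)\psi(p)-1\big),\qquad W^2=\sum_\ell\frac{|\nu(\ell)|^2}{\phi(\ell)},\qquad\omega(n)=\sum_\ell\frac{\bar{\nu(\ell)}}{\phi(\ell)}c_\ell(n).$$
To each point $\theta\in(0,1)$ with $\theta\equiv c_1/m+c_2/\ell\pmod1$ and $(c_1,m)=(c_2,\ell)=1$, attach the weight $w(\theta)=\bar\psi(c_1)\bar{\nu(\ell)}/\phi(\ell)$. Then
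$$\sum_\theta|w(\theta)|^2=\phi(m)W^2,\qquad\sum_\theta w(\theta)e(n\theta)=\tau(\bar\psi)\psi(n)\omega(n).$$
There are at most $mD^2$ points. For $0\le\beta\le\eta:=(mD)^{-2}$, the intervals $(\theta q,(\theta+\beta)q]$ are disjoint and lie in $[1,q]$. By Cauchy--Schwarz, the combination of the corresponding character sums with weights $w(\theta)$ has modulus at most $\sqrt m\,WM_K(\chi)$. We insert \eqref{POL}, average over $\beta$, and let $Z\to\infty$. Since $f\psi$ is odd and $\sum|w(\theta)|\le\sqrt{qm}\,W$, this gives
\begin{equation}\label{TEST}
WM_K(\chi)\ge\frac{\sqrt q}\pi\Big|\sum_{n\ge1}\frac{f(n)\psi(n)\omega(n)}n\Big(1-\frac{\sin2\pi n\eta}{2\pi n\eta}\Big)\Big|-O(\sqrt q\,W).
\end{equation}
From $c_\ell(n)=\sum_{d\mid(\ell,n)}d\mu(\ell/d)$ we get $\sum_nf(n)\psi(n)c_\ell(n)/n=\nu(\ell)L(1,f\psi)$. Hence the term $1$ contributes $W^2L(1,f\psi)$ to the series in \eqref{TEST}.

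Let $X\ge2D$, and give $\mc S(X)$ the probability measure proportional to $1/n$. The events $p\mid n$, for $p\le X$, are independent with probability $1/p$. So the $c_p(n)$ are independent, with mean $0$ and variance $p-1$, and $|\omega|^2$ has mean $W^2$. It follows that $\sum_{n\le X}|\omega(n)|/n\ll W\log X$. Using this with $X=2^i/\eta$ for $i\ge0$, we find that the sine term contributes $O(W\log(mD))$ to the series. Thus
$$M_K(\chi)/\sqrt q+\log(mD)\gg W|L(1,f\psi)|.$$

It remains to bound $W$ from below. Put $w_p=|\nu(p)|^2/(p-1)$. Form a random integer $\ell$ by including each odd prime $p\le D^{1/8}$ independently with probability $w_p/(1+w_p)\le4/p$. The mean of $\log\ell$ is at most $\frac12\log D$, so $\ell\le D$ with probability at least $1/2$. Therefore
$$W^2\ge\frac12\prod_{2<p\le D^{1/8}}(1+w_p)\gg\exp\Big(\sum_{p\le D}\frac{2-2\re f(p)\psi(p)}p\Big),$$
and Mertens' theorem finishes the proof.
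\end{proof}

As Mangerel \cite{Ma} observed, $\psi$ should have large order and be close to $1$ at the smallest primes. We find such a character by resonance \cite{So}. Taking the modulus to be a power of $2$ makes the choice uniform in $g$.

\begin{lem}\label{PSI}
There is an absolute constant $m_0$ with the following property. Let $m$ be a power of $2$ with $m_0\le m\le y$ and $gm\ge\sqrt{\log_2y}$, and let $1\le D\le y$. Then some odd primitive $\psi$ modulo $m$ satisfies
$$\log(2D)\exp\Big(\sum_{D<p\le y}\frac{H(\psi(p))}p\Big)\gg(\log y)^\kappa\big(\log(D+\log m)\big)^\delta.$$
\end{lem}

\begin{proof}
The odd primitive characters are those with $\psi(-1)=\psi(1+m/2)=-1$. They have order $m/4$, and the sum of $\psi(n)\bar\psi(n')$ over them vanishes unless $n\equiv\pm n'\pmod{m/2}$. Let $w=\lfloor(\log m)^{1/3}\rfloor$, and let $\mc N$ be the set of divisors of $\prod_{2<p\le w}p^w$. This product is at most $m^{1/4}$. Choose an odd primitive $\psi$ with probability proportional to $|\sum_{n\in\mc N}\psi(n)|^2$. Then
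\begin{equation}\label{RES}
\mb E\,\psi(a)=|\{n\in\mc N:an\in\mc N\}|/|\mc N|\qquad(1\le a\le\sqrt m).
\end{equation}
In particular, $\mb E\,H(\psi(p))\ge\mb E\,\re\psi(p)=w/(w+1)$ for $2<p\le w$.

Put $v=\max(D,w)$, and apply \eqref{FOU} to the primes in $(v,y]$. The term $j=0$ gives $\kappa\log(\log y/\log v)+O(1)$. The nonzero multiples $j$ of $m/4$ give $O(\log_2y/(gm)^2)=O(1)$. For any other $j$ the character $\xi=\psi^{gj}$ is non-principal, and we claim that
$$\mb E\sum_{v<p\le y}\frac{\xi(p)}p\ll\log(g|j|).$$
The primes $p\le m^{1/(2g|j|)}$ contribute $0$ by \eqref{RES}, and the other primes up to $m$ contribute $O(\log(g|j|))$. For $m\le x\le y$ we have
$$\sum_{x<p\le y}\frac{\xi(p)}p=\log L\Big(1+\frac1{\log y},\xi\Big)-\log L\Big(1+\frac1{\log x},\xi\Big)+O(1)\ll1.$$
Indeed $(L'/L)(\sigma,\xi)\ll\log m$ for $\sigma\ge1$ by \cite[Theorem 11.4]{MVb}; no exceptional zero intervenes, since the real characters modulo $m$ have conductor at most $8$. This proves the claim. As $\sum_{j\ne0}|\gamma_j|\log(g|j|)\ll1$, we obtain
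$$\mb E\sum_{D<p\le y}\frac{H(\psi(p))}p\ge\sum_{D<p\le v}\frac1p+\kappa\log\frac{\log y}{\log v}-O(1).$$
Some $\psi$ reaches this mean, and $\log v\asymp\log(D+\log m)$.
\end{proof}

Characters of fixed order with prescribed values were constructed in \cite{Go,LM}. We need a version in which the order may grow.

\begin{lem}\label{CHI}
Let $N$ be large, $y=(\log N)^{1/10}$, and let $3\le g\le y$ be odd. Let $\psi$ be primitive of conductor at most $y$, and let $\zeta_p\in\mu_g$ for $p\le y$. There is a primitive $\chi$ of order $g$ and conductor in $[\sqrt N,N]$ such that $\bar\chi(p)=\zeta_p$ for all $p\le y$, and
$$|L(1,\bar\chi\psi)|\asymp\exp\Big(\re\sum_{p\le y}\frac{\zeta_p\psi(p)}p\Big).$$
\end{lem}

\begin{proof}
For each prime $\ell>y$ with $\ell\equiv1\pmod g$, fix a character $\chi_\ell$ modulo $\ell$ of order $g$, and put $\mathbf v_\ell=(\chi_\ell(p))_{p\le y}$. We claim that the $\mathbf v_\ell$ with $\ell\le\exp(y^4)$ generate $\mu_g^{\pi(y)}$.

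If not, they are all annihilated by a character of that group of some prime order $s\mid g$. So there is an integer $n=\prod_{p\le y}p^{a_p}>1$, with $0\le a_p<s$, which is an $s$-th power modulo every such $\ell$. Let $\mb K_0$ be the field generated by $\mu_g$ and $(\prod_{p\le y}p)^{1/2}$, and let $\mb K=\mb K_0(n^{1/s})$. Then $\mb K\ne\mb K_0$, because $\mb K_0$ is abelian and $\mb Q(n^{1/s})$ is not normal. The field $\mb K$ is Galois of degree at most $2y^2$, and is ramified exactly at the primes up to $y$. Its discriminant therefore satisfies $\log|d_{\mb K}|\ll y^3$ (see \cite[Proposition 6]{Se}). By the theorem of Lagarias, Montgomery and Odlyzko \cite{LMO}, each conjugacy class is the Frobenius class of an unramified prime $\ell\le2|d_{\mb K}|^C$, with $C$ absolute. A nontrivial element of $\mathrm{Gal}(\mb K/\mb K_0)$ gives a prime $y<\ell\le\exp(y^4)$ with $\ell\equiv1\pmod g$, modulo which $n$ is not an $s$-th power. This proves the claim.

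A generating set of a finite group contains one of logarithmic size, which here is $O(\pi(y)\log g)=O(y)$. Hence there is a primitive $\chi^*$ of order dividing $g$ and conductor at most $\exp(O(y^5))$ with $\bar{\chi^*}(p)=\zeta_p$ for $p\le y$. By the Siegel--Walfisz theorem and the pigeonhole principle, more than $N^{1/4}$ of the primes $\ell\in[N^{1/3},2N^{1/3}]$ share the same $\mathbf v_\ell$. Fix one of them, $\ell_0$. For each of the others, $\chi=\chi^*\chi_\ell\bar{\chi_{\ell_0}}$ has the required order, conductor and values.

Finally, \cite[Proposition 3.3]{LM} shows that for all but at most $N^{1/5}$ primitive $\chi$ of conductor at most $N$, the value $L(1,\chi\bar\psi)$ is asymptotic to its Euler product over $p\le(\log N)^{500}$. The primes above $y$ change this product by a bounded factor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LOW}]
Put $y=(\log N)^{1/10}$ and $\LL_N=1+g^{-1}\sqrt{\log_3N}$. For $q\in[\sqrt N,N]$ we have $\log y\asymp\log_2q$ and $\LL_N\asymp\LL$. Let $m$ be the power of $2$ in $[m_0\LL_N,2m_0\LL_N)$.

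Suppose first that $K\ge m$, and take $D=\min(\sqrt{K/m},y^c)$, where $c>0$ is a small absolute constant. Choose $\psi$ by Lemma \ref{PSI}, then $\zeta_p\in\mu_g$ with $\re(\zeta_p\psi(p))=H(\psi(p))$, and then $\chi$ by Lemma \ref{CHI}. Proposition \ref{LOWL} gives
$$M_K(\chi)/\sqrt q+\log(mD)\gg(\log y)^\kappa\big(\log(D+\log m)\big)^\delta.$$
Here $\log m\ll\log_3y$ and $\log D\le\sqrt c\,(\log y)^\kappa(\log D)^\delta$, so the term $\log(mD)$ may be dropped if $c$ is small. Also $\log(D+\log m)\gg_B\log(2+K/\LL+\log\LL)$. This proves the first assertion for $K\ge m$. For $K<m$ we use the character obtained for $K=m$, and note that $M_K(\chi)\ge\sqrt{K/m}\,M_m(\chi)$.

For the second assertion put $\e=1/2-1/\rho$, so that $1/\e=2\rho/(\rho-2)\le2+4\log_2N$. H\"older's inequality gives $V_\rho(\chi)\ge K^{-\e}M_K(\chi)$. It suffices to apply the first assertion with $K=\lceil\LL_Ne^{1/(5\e)}\rceil\le\log N$.
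\end{proof}

\section{Estimates for exponential sums and for sums over primes}

The quantities $[\,\cdot\,]_K$ and $[\,\cdot\,]$ are seminorms, and $[F]_K\le2\sqrt K\sup|F|$. If the functions $F_\theta$ have disjoint supports, then each increment of their sum involves at most two of them. Hence
\begin{equation}\label{BUMP}
\Big[\sum_\theta F_\theta\Big]_K^2\le2\max_{|\mc E|\le2K}\sum_{\theta\in\mc E}[F_\theta]^2.
\end{equation}
We write $\|F\|^2=\sum_{\theta\in\FF_R}|F(\theta)|^2$, and $\eta_R(\alpha)$ for the distance from $\alpha$ to $\FF_R$.

\begin{lem}\label{LS}
Let $X\ge1/2$, $0<\sigma\le1$, and let $F(\alpha)=\sum_{n>X}c_ne(\pm n\alpha)/n$ converge absolutely. Then
$$[F]^2\ll\frac1\sigma\sum_{n>X}\frac{|c_n|^2}n\Big(\frac nX\Big)^\sigma.$$
If $X\ge R^2$, the same bound holds for $\|F\|^2$. In particular, $[F]\ll\log y$ whenever the $c_n$ are bounded by $1$ and supported on $\mc S(y)$, where $y\ge3$.
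\end{lem}

\begin{proof}
Let $P$ be a trigonometric polynomial of degree at most $2N$. Given non-overlapping intervals $[\alpha_j,\beta_j]$, let $\mc U$ be the set of points within $1/N$ of their endpoints. Then
\begin{equation}\label{SOB}
\sum_j|P(\beta_j)-P(\alpha_j)|^2\ll\int_{\mc U}\big(N|P|^2+N^{-1}|P'|^2\big).
\end{equation}
For an interval shorter than $1/N$ this is Cauchy--Schwarz. For a longer one, bound $|P|^2$ at each endpoint by Sobolev's inequality on the adjacent subinterval of length $1/N$. Parseval's identity now gives $[P]^2\ll N\int_0^1|P|^2$. The large sieve gives the same bound for $\|P\|^2$ if $N\ge R^2$. Apply this to the blocks $2^iX<n\le2^{i+1}X$, and sum by Cauchy--Schwarz with the weights $2^{-i\sigma}$. For the last assertion take $X=1/2$ and $\sigma=1/\log y$.
\end{proof}

\begin{lem}\label{BIL}
Let $R\ge2$, and consider a sum
$$T=\sum_{d\ge R}\ \sum_{p\in J_d}\frac{a_db_p}{dp}e(dp\alpha),$$
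where $|a_d|,|b_p|\le1$, each $J_d\subset[R,\infty)$ is an interval, and all the products $dp$ lie in $(X,Y]$. If $\eta_R(\alpha)\ge R/X$, then $T\ll R^{-1/2}(\log Y)^4$.
\end{lem}

\begin{proof}
Split the sum into $O((\log Y)^2)$ nonempty boxes $D\le d<2D$, $P\le p<2P$, with $D,P\ge R$. In each box $4DP>X$. Dirichlet's theorem gives a reduced fraction $c/r$ with $r\le4DP/R$ and $|\alpha-c/r|<R/(4DPr)$, and the hypothesis forces $r>R$. Expanding the indicator function of $J_d$ in additive characters removes its dependence on $d$, at the cost of a factor $O(\log Y)$. Vinogradov's bilinear estimate (see \cite[Chapter 25]{Da}) then bounds the contribution of the box by
\[\ll\Big(\frac1D+\frac1P+\frac1r+\frac r{DP}\Big)^{1/2}(\log Y)^2\ll R^{-1/2}(\log Y)^2.\qedhere\]
\end{proof}

We use Theorem Z only through the following consequence of the explicit formula (see \cite[Chapter 19]{Da}). If $\xi$ is a character modulo $m$, and $1_\xi$ is $1$ for principal $\xi$ and $0$ otherwise, then
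\begin{equation}\label{PNT}
\sum_{p\le x}\xi(p)\log p=1_\xi\,x+O\big(x^{8/9}\log^2(2m)\big).
\end{equation}

\begin{lem}\label{DIST}
Let $2+|t|+\log m\le w\le X$, and put
$$I(\tau)=\max\Big(0,\ \log\frac{\min(\log X,1/|\tau|)}{\log w}\Big).$$
For every character $\xi$ modulo $m$ and every integer $a$,
\begin{equation}\label{ORT}
\re\sum_{w<p\le X}\frac{\xi(p)}{p^{1+iat}}=1_\xi\,I(at)+O\big(\log(2+|a|)\big).
\end{equation}
If $f\in\mc F_g$ and $\psi$ is an odd character modulo $m$, then
\begin{equation}\label{DIS}
\re\sum_{w<p\le X}\frac{f(p)\psi(p)}{p^{1+it}}\le\kappa\log\frac{\log X}{\log w}-\frac{I(gmt)}{g^2m^2}+O(1).
\end{equation}
\end{lem}

\begin{proof}
We have $\int_{\log w}^{\log X}\cos(\tau v)\,dv/v=I(\tau)+O(1)$. Put $w'=((1+|a|)w)^{27}$. The range up to $w'$ contributes $O(\log(2+|a|))$ both to this integral and to the sum in \eqref{ORT}. On the remaining range, \eqref{PNT} and partial summation give an error $O((1+|at|)w'^{-1/9}\log^2(2m))=O(1)$. This proves \eqref{ORT}.

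The left side of \eqref{DIS} is at most $\sum_{w<p\le X}H(\psi(p)p^{-it})/p$. By \eqref{FOU} and \eqref{ORT}, this equals $\sum_j\gamma_jI(gjt)+O(1)$, summed over those $j$ for which $\psi^{gj}$ is principal. As $\psi(-1)=-1$ and $g$ is odd, all these $j$ are even, so $\gamma_j<0$ unless $j=0$. We keep only $j=0$ and $j=\pm\phi(m)$.
\end{proof}

\section{Reduction to rational points: Proof of Proposition \ref{STEP}}

Put $\sigma=1/\log A$ and $\Delta=(\log A\log y)^{1/2}=\sqrt{u\log u}\,\log z$. Write each $n\in\mc S(y)$ as $n=ab$, with $a\in\mc S(z)$ and $b\in\mc B$. Mertens' theorem gives
\begin{equation}\label{MER}
\sum_{a\in\mc S(z)}a^{-1+2/\log z}\ll\log z,\qquad\sum_{b\in\mc B}b^{-1+1/\log y}\ll u.
\end{equation}
The terms with $b\le\lambda A$ are $2A$-friable, so by Lemma \ref{LS} they contribute $O(\log A)=O(\Delta)$ to $[F_y]$. The terms with $b>\lambda A^{k_0+1}$ have $n>\exp((\log y)^2)$. By Rankin's trick their sum is $O((\log y)/y)$ for every $\alpha$, which is negligible since $K\le y$. It remains to show that $[\sum_k(P_k-E_kP_k)]_K\ll\Delta$.

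By \eqref{BUMP}, every function $P$ satisfies
\begin{equation}\label{EK}
[E_kP]\ll\|P\|.
\end{equation}
If $P$ is the part of $P_k$ coming from a set $\mc A$ of pairs $(a,b)$, then Lemma \ref{LS} with $X=A^k$ gives
\begin{equation}\label{BLOCK}
[P-E_kP]^2\ll\log A\sum_{(a,b)\in\mc A}\frac{a^\sigma}{ab}.
\end{equation}
We divide the pairs into three classes.

\emph{Pairs with $a>A$.} By \eqref{MER}, we have $\sum_{a>A}a^{\sigma-1}\ll A^{-1/\log z}\log z=(\log z)/u$. Cauchy--Schwarz and \eqref{MER} also give
$$\sum_k\Big(\sum_{b\in\mc B_k}\frac1b\Big)^{1/2}\le\Big(\sum_kA^{-k/\log y}\Big)^{1/2}\Big(\sum_{b\in\mc B}b^{-1+1/\log y}\Big)^{1/2}\ll\Big(\frac{u\log y}{\log A}\Big)^{1/2}.$$
By \eqref{BLOCK} and the triangle inequality, these pairs contribute $\ll(\log z\log y)^{1/2}\le\Delta$.

\emph{Pairs with $a\le A$ and $b$ prime.} These occur for at most $\log y/\log A$ values of $k$, and $\sum_{z<p\le y}1/p\ll\log u$. By \eqref{BLOCK} and Cauchy--Schwarz, their contribution is $\ll(\log y\log z\log u)^{1/2}=\Delta$.

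\emph{Pairs with $a\le A$ and $b$ composite.} Let $P_k'$ be this part of $P_k$, and put $D_k=P_k'-E_kP_k'$. The frequencies of $P_k'$ lie in $(A^k,2A^{k+2}]$. If $\eta_R(\alpha)\le A^{-k-3}$, then $D_k(\alpha)\ll1/A$ by the mean value theorem.

Suppose instead that $\eta_R(\alpha)\ge A^{1-k}$, so that $D_k(\alpha)=P_k'(\alpha)$. Write $ab=dp$, where $p$ is the largest prime factor of $b$. Both $d$ and $p$ exceed $z$, and for fixed $d$ the prime $p$ runs over an interval. Lemma \ref{BIL} gives $D_k(\alpha)\ll R^{-1/2}(\log y)^8$.

For each $\alpha$, one of these two cases holds for all but at most four values of $k$. The sum of $|D_k(\alpha)|$ over the $k$ covered by the two cases is $\ll R^{-1/2}(\log y)^{10}\le1/K$. Thus, up to $O(1/K)$, each increment of $\sum_kD_k$ is the sum of the increments of at most eight of the $D_k$. By \eqref{BLOCK} and \eqref{MER},
$$\Big[\sum_kD_k\Big]_K^2\ll1+\sum_k[D_k]^2\ll u\log A\log z=\Delta^2.$$
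This proves Proposition \ref{STEP}.\qed

\section{Mean values twisted by characters: Proofs of Proposition \ref{HAL} and Theorem \ref{FRI}}

We use the large sieve in the form of Bombieri and Davenport \cite[Th\'eor\`eme 8]{Bo}. If the $c_n$ are supported on integers $n\le x$ with no prime factor up to $Q$, then
$$\sum_{m\le Q}\log\frac Qm\sum_{\substack{\psi\bmod m\\ \text{primitive}}}\Big|\sum_nc_n\psi(n)\Big|^2\ll(x+Q^2)\sum_n|c_n|^2.$$

\begin{proof}[Proof of Proposition \ref{HAL}]
Fix $z<X\le y$, and put $\mc B(X)=\mc B\cap\mc S(X)$ and
$$\mc G_\psi(s)=\sum_{b\in\mc B(X)}\frac{f(b)\psi(b)}{b^s},\qquad S_X(x)=\Big(\sum_{\psi\in\Psi}\Big|\sum_{\substack{b\le x\\b\in\mc B(X)}}f(b)\psi(b)\log b\Big|^2\Big)^{1/2}.$$
For all real $t_0$ and all $x\ge1$, we have
\begin{equation}\label{LOGFREE}
\sum_{\psi\in\Psi}\Big|\sum_{\substack{n\le x\\n\in\mc B(X)}}\Lambda(n)f(n)\psi(n)n^{-it_0}\Big|^2\ll\min(x,X)^2+x^{3/2}.
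\end{equation}
Indeed, the sums are empty unless $x_1:=\min(x,X)>z=R^4$. For the primes in $(\sqrt{x_1},x_1]$, apply the large sieve with $Q=\sqrt{x_1}$, noting that $\log(Q/m)\gg\log x_1$ for $m\le R$. The other terms give $O(\sqrt x)$ for each of at most $R^2\le\sqrt x$ characters.

Integrating \eqref{LOGFREE} against $x^{-3}dx$ and using Plancherel's theorem, we get
$$\sum_{\psi\in\Psi}\int_{t_0}^{t_0+1}\Big|\frac{\mc G_\psi'}{\mc G_\psi}(1+it)\Big|^2dt\ll\log X.$$
Now $\mc G_\psi(1+it)$ is $O(G(X))$ for $|t|\le u^2$, and $O(u)$ for all $t$. A second use of Plancherel's theorem gives
\begin{equation}\label{PLAN}
\int_1^\infty S_X(x)^2\frac{dx}{x^3}=\frac1{2\pi}\sum_{\psi\in\Psi}\int_{\mb R}\frac{|\mc G_\psi'(1+it)|^2}{1+t^2}dt\ll\big(1+G(X)\big)^2\log X.
\end{equation}

Let $\Phi(x)=S_y(x)/(x\log x)$. By partial summation and Minkowski's inequality,
$$\Big(\sum_{\psi\in\Psi}|B_k(\psi)|^2\Big)^{1/2}\ll\Phi(\lambda A^k)+\Phi(\lambda A^{k+1})+\int_{\lambda A^k}^{\lambda A^{k+1}}\Phi(x)\frac{dx}x.$$
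Summing over $k$ and integrating over $\lambda$, we obtain $O(\int_z^\infty\Phi(x)\,dx/x)$. Cover this range by the intervals $(\sqrt X,X]$, with $X$ as in the proposition, extending the interval for $X=y$ to $(\sqrt y,\infty)$. On the interval belonging to $X$ we have $S_y=S_X$. By Cauchy--Schwarz and \eqref{PLAN}, it contributes $O(1+G(X))$.
\end{proof}

We next expand $F_z$ on $\FF_R$. The local factors below are those of \cite[Lemma 6.5]{GS}. What we need in addition is their mean square.

\begin{lem}\label{VEC}
In the notation \eqref{PAR}, we have $F_z=\sum_\psi v_\psi$ on $\FF_R$, where $\psi$ runs over the odd primitive characters of conductor $m\le R$. The $v_\psi$ are orthogonal, and $v_\psi(b\theta)=\psi(b)v_\psi(\theta)$ for $b\in\mc B$. Moreover $\|v_\psi\|\ll\log z$, and
\begin{equation}\label{VK}
\Big(\sum_{\theta\in\mc E}|v_\psi(\theta)|^2\Big)^{1/2}\ll(\log z)^\kappa\,\Theta(K,m)\qquad\text{if }\mc E\subset\FF_R\text{ and }|\mc E|\le2K.
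\end{equation}
\end{lem}

\begin{proof}
Let $c/r$ be reduced, with $r\le R$. Sorting by $d=(a,r)$ gives
$$\sum_{a\in\mc S(z)}\frac{f(a)}ae\Big(\frac{ac}r\Big)=\sum_{d\mid r}\frac{f(d)}{d\phi(r/d)}\sum_{\xi\bmod r/d}\tau(\bar\xi)\xi(c)\prod_{p\le z}\Big(1-\frac{f(p)\xi(p)}p\Big)^{-1}.$$
If $\xi$ modulo $md'$ is induced by the primitive character $\psi$ modulo $m$, then $\tau(\bar\xi)=\mu(d')\bar\psi(d')\tau(\bar\psi)$. Taking the odd part in $c$ removes the even $\psi$. We obtain the expansion with $v_\psi(c/r)=0$ for $m\nmid r$, and
$$v_\psi\Big(\frac c{m\ell}\Big)=\frac{\tau(\bar\psi)}{i\phi(m)}\,\Pi\,\psi(c)h(\ell),\qquad\Pi=\prod_{p\le z}\Big(1-\frac{f(p)\psi(p)}p\Big)^{-1},$$
where
$$h(\ell)=\sum_{dd'=\ell}\frac{f(d)\mu(d')\bar\psi(d')}{d\phi(d')}\prod_{p\mid d'}\Big(1-\frac{f(p)\psi(p)}p\Big).$$
Orthogonality and the transformation rule are now clear. The function $h$ is multiplicative, with
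$$h(p^j)=\Big(\frac{f(p)}p\Big)^{j-1}\frac{f(p)-\bar\psi(p)}{p-|\psi(p)|}\qquad(j\ge1).$$
In particular $h(\ell)\ll\ell^{-1/2}$.

Let $2+\log m\le D\le z$. By \eqref{DIS},
$$U:=\log D\,\exp\Big(\re\sum_{D<p\le z}\frac{f(p)\psi(p)}p\Big)\ll(\log D)^\delta(\log z)^\kappa.$$
Since $m/\phi(m)\ll\exp(\sum_{p\mid m,\,p\le D}1/p)$, we have $m|\Pi|/\phi(m)\ll U$, and hence
\begin{equation}\label{VPT}
|v_\psi(c/m\ell)|^2\ll U^2/(m\ell).
\end{equation}
The sum of $|v_\psi|^2$ over all the fractions with $\ell\le D$ is at most
\begin{equation}\label{VSQ}
\frac{m|\Pi|^2}{\phi(m)}\sum_{\ell\in\mc S(D)}\frac{\phi(m\ell)}{\phi(m)}|h(\ell)|^2\ll\frac{m|\Pi|^2}{\phi(m)}\exp\Big(\sum_{p\le D}\frac{|f(p)-\bar\psi(p)|^2}p\Big)\ll U^2.
\end{equation}
The last step holds because $|f(p)-\bar\psi(p)|^2+2\re f(p)\psi(p)=|f(p)|^2+|\psi(p)|^2$, which is at most $2$, and at most $1$ when $p\mid m$.

Taking $D=z$ gives $\|v_\psi\|\ll\log z$. For \eqref{VK}, take $D=2+K/m+\log m$. If $K\le m$, use \eqref{VPT} at every point of $\mc E$. If $K>m$, use \eqref{VSQ} for $\ell\le D$ and \eqref{VPT} for $\ell>D$.
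\end{proof}

Two more facts are needed. The first is the logarithmic Hal\'asz inequality of Lamzouri and Mangerel \cite[Theorem 6.4]{LM}. If $f_1$ is completely multiplicative, $|f_1|\le1$, $x,y\ge2$ and $0<T\le1$, then
\begin{equation}\label{LMH}
\sum_{\substack{n\le x\\n\in\mc S(y)}}\frac{f_1(n)}n\ll\max_{|t|\le T}\exp\Big(\re\sum_{p\le y}\frac{f_1(p)}{p^{1+it}}\Big)+\frac1T.
\end{equation}
The second is that
\begin{equation}\label{THETA}
\Theta(K,m)\ll(1+m'/m)\,\Theta(K,m')\qquad(m,m'\ge1).
\end{equation}
For $m\le m'$, this follows from $K/m=(m'/m)(K/m')$. For $m'\le m\le K$, use $\log m\le\log m'+K/m'$. For $m\ge m_1:=\max(K,m')$, the decay of $m^{-1/2}$ gives $\Theta(K,m)\ll\Theta(K,m_1)$, and $m_1$ is covered by the earlier cases.

\begin{proof}[Proof of Theorem \ref{FRI}]
Put $\LL_y=1+g^{-1}\sqrt{\log_2y}$. Lemma \ref{LS} gives $[F_y]\ll\log y$. This suffices if $y$ is bounded. It also suffices if $y$ is large and $u<10$, since then $\log K\gg\log y$. So we may assume the setting of Section 2.

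By Lemma \ref{VEC}, we have $P_k=\sum_\psi B_k(\psi)v_\psi$ on $\FF_R$. For a set $\Psi$ of the characters in this sum, let $F^\Psi=\sum_k\sum_{\psi\in\Psi}B_k(\psi)E_kv_\psi$. By \eqref{EK} and orthogonality,
\begin{equation}\label{FPSI}
[F^\Psi]\ll\log z\sum_k\Big(\sum_{\psi\in\Psi}|B_k(\psi)|^2\Big)^{1/2}.
\end{equation}
As $F_y$ does not depend on $\lambda$, we may average our bounds over $\lambda\in[1,2]$. For any such $\Psi$, \eqref{DIS} gives $G(X)\ll(\log X/\log z)^\kappa$. Proposition \ref{HAL} therefore yields
\begin{equation}\label{ALL}
\int_1^2\sum_k\Big(\sum_{\psi\in\Psi}|B_k(\psi)|^2\Big)^{1/2}d\lambda\ll u^\kappa.
\end{equation}
With Proposition \ref{STEP}, this shows that $[F_y]_K\ll u^\kappa\log z=(\log y)^\kappa(\log z)^\delta$. If $K\ge\log y$, then $\log z\asymp\log(K/\LL_y)$, and we are done.

Now let $K<\log y$, so that $\log z\asymp\log_2y$. Contributions of size $O((\log y)^{4/5})$ are acceptable, and the error in Proposition \ref{STEP} is of this size. Call $\psi$ \emph{dominant} if
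$$\re\sum_{z<p\le X}\frac{f(p)\psi(p)}{p^{1+it}}\ge\frac34\log u\qquad\text{for some }X\le y\text{ and }|t|\le u^2.$$
As in \cite{GS}, there is at most one such character. Indeed, suppose that $\psi_1\ne\psi_2$ are dominant, with parameters $X_i,t_i$, and put $a_i(p)=\psi_i(p)p^{-it_i}1_{p\le X_i}$. By \eqref{ORT}, we have $\sum_{z<p\le y}|a_1(p)+a_2(p)|^2/p\le2\log u+O(1)$. Cauchy--Schwarz then gives $\frac32\log u\le\sqrt2\log u+O(1)$, which is false for large $y$. By \eqref{FPSI} and Proposition \ref{HAL}, the characters that are not dominant contribute $\ll u^{3/4}\log u\log z\ll(\log y)^{4/5}$ on average over $\lambda$.

It remains to treat a dominant character $\xi$, of conductor $m$. Put
$$W_1=\sum_k|B_k(\xi)|,\qquad W_\infty=\sup_x\Big|\sum_{b\le x,\ b\in\mc B}\frac{f(b)\xi(b)}b\Big|.$$
The function $F^{\{\xi\}}$ is a sum of disjointly supported pieces $F_\theta$, one for each $\theta\in\FF_R$. The piece $F_\theta$ has total variation $O(|v_\xi(\theta)|W_1)$ and supremum $O(|v_\xi(\theta)|W_\infty)$. Hence $[F_\theta]^2\ll|v_\xi(\theta)|^2W_1W_\infty$, and \eqref{BUMP} and \eqref{VK} give
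$$[F^{\{\xi\}}]_K\ll(\log z)^\kappa\,\Theta(K,m)\,(W_1W_\infty)^{1/2}.$$
By \eqref{ALL}, the average of $W_1$ is $O(u^\kappa)$. To bound $W_\infty$, use \eqref{LMH} with $T=(\log y)^{-1/2}$, followed by \eqref{DIS} with $w=z$ and $X=y$. If $gm\le\log_2y$, then $I(gmt)\ge\frac14\log_2y$ for $|t|\le T$, and we get
$$W_\infty\ll u^\kappa\exp\Big(-\frac{\log_2y}{4g^2m^2}\Big).$$
The term $1/T$ is absorbed because $gm\ge9$. The same bound holds if $gm>\log_2y$, as the exponential is then $\asymp1$. So the average contribution of $\xi$ is
$$\ll(\log y)^\kappa\,\Theta(K,m)\exp\Big(-\frac{(\LL_y-1)^2}{8m^2}\Big)\ll(\log y)^\kappa\,\Theta(K,\LL_y),$$
by \eqref{THETA}.
\end{proof}

\section{Proofs of Theorems \ref{UNC} and \ref{COND}}

Throughout this section $f=\bar\chi$. We may assume that $q$ is large and that $K\le q$. We use \eqref{POL} with $Z=q$. Its error term contributes $O(\sqrt K\log q)$ to $M_K(\chi)$, and this is $O(\sqrt q\log2K)$.

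\begin{lem}\label{VAR}
Let $\rho>2$, $\e=1/2-1/\rho$ and $Y=\lceil e^{1/\e}\rceil$. For every integer $K_0\ge1$,
$$V_\rho(\chi)\le K_0^{1/\rho}M_1(\chi)+K_0^{-\e}\sum_{i\ge0}e^{-i}M_{K_0Y^{i+1}}(\chi).$$
\end{lem}

\begin{proof}
Let $a_1\ge a_2\ge\cdots$ be the moduli of the sums over a family of disjoint intervals. The first $K_0$ of them have $\ell^\rho$ norm at most $K_0^{1/\rho}M_1$. Since $a_K\le K^{-1/2}M_{KY}$, those with $K<j\le KY$ have $\ell^\rho$ norm at most $a_K^{1-2/\rho}M_{KY}^{2/\rho}\le K^{-\e}M_{KY}$. Sum this over $K=K_0Y^i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{COND}]
On GRH, Granville and Soundararajan \cite[Proposition 2.3 and Lemma 5.2]{GS} showed that, uniformly in $\alpha$,
$$\sum_{n\le q}\frac{f(n)}ne(n\alpha)=\sum_{\substack{n\le q\\n\in\mc S(y)}}\frac{f(n)}ne(n\alpha)+O\big(y^{-1/6}(\log q)^2\big).$$
Take $y=(K\log q)^{12}$, so that the error is $O(K^{-2})$. If $K\le(\log q)^B$, then by Rankin's trick the friable $n>q$ can be added at a cost of $O(q^{-1/\log y}\log y)=O_B(1/K)$. Hence $M_K(\chi)\ll_B\sqrt q\,([F_y]_K+1)$, and \eqref{CONDK} follows from Theorem \ref{FRI} and \eqref{THETA}.

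If $K>\log q$, the same approximation and Lemma \ref{LS} give $M_K(\chi)\ll\sqrt q\log K$. So for all $K$ we have
$$M_K(\chi)\ll\sqrt q\,\big(\log(K\log q)\big)^\kappa\,\Theta(K,\LL).$$
Apply Lemma \ref{VAR} with $K_0=\lceil\LL\rceil$. Since $\log Y\ll1/\e\ll\log_2q$, we have
$$M_{K_0Y^{i+1}}(\chi)\ll(i+1)\sqrt q\,(\log_2q)^\kappa\big(1/\e+\log(2+\log\LL)\big)^\delta.$$
Together with the case $K=1$ of \eqref{CONDK}, this gives \eqref{CONDV}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{UNC}]
Let $T(\alpha)=\sum_{n\le q}f(n)e(n\alpha)/n$. We shall show that
\begin{equation}\label{GOAL}
[T]_K\ll\log(2K)\log_2q.
\end{equation}
This gives the first bound in \eqref{UNC1}, and Lemma \ref{VAR} with $K_0=1$ then gives the second. In place of \eqref{PAR}, we now take $R=(K\log q)^{20}$ and $z=R^{200}$. The part $T_0$ of $T$ with $n\in\mc S(z)$ satisfies $[T_0]\ll\log z$ by Lemma \ref{LS}. This is acceptable, so we may assume that $z<q$.

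\emph{Step 1: isolating a sum over primes.} Suppose that $r\le R^9$, $|\beta-c/r|\le R^9/x$, and $J\subset(z,x]$ is an interval. Expand $e(pc/r)$ in the characters $\psi$ modulo $r$, with coefficients bounded by $1$. Each $f\psi$ is non-principal, since $r<q$. By \eqref{PNT} and partial summation,
\begin{equation}\label{MAJ}
\sum_{p\in J}\frac{f(p)e(p\beta)}p\ll R^{18}z^{-1/9}(\log q)^2\ll R^{-2}.
\end{equation}
Write each $n\notin\mc S(z)$ as $dp$, where $p>z$ is its largest prime factor, and consider the terms with $d\ge R$. Those with $dp\le R/\eta_R(\alpha)$ contribute $O(R^{-2}\log q)$, by \eqref{MAJ} with $\beta=d\alpha$. The others contribute $O(R^{-1/2}(\log q)^4)$, by Lemma \ref{BIL}. Therefore $T=T_0+T_1-T^*+O(R^{-1/4})$, where
\begin{equation}\label{T1}
T_1(\alpha)=\sum_{z<p\le q}\frac{f(p)}p\sum_{d<R}\frac{f(d)}de(dp\alpha)
\end{equation}
and $T^*$ consists of the terms of $T_1$ with $dp>q$. The frequencies of $T^*$ lie in $(q,qR]$, so $[T^*]\ll\log R$ by Lemma \ref{LS}. Split $T_1=T_2+T_3$ according as $d\le K$ or $d>K$.

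\emph{Step 2: the terms with $d>K$.} Fix $\alpha$, and put $X=\max(z,R^8/\eta_{R^8}(\alpha))$. By \eqref{MAJ}, the primes $p\le X$ contribute $O(1/R)$ to each of $T_1(\alpha)$ and $T_3(\alpha)$. For the other primes we claim that
\begin{equation}\label{EQUI}
\sum_{X<p\le q}\frac{e(hp\alpha)}p\ll R^{-2}\qquad(1\le h\le R^2).
\end{equation}
For $X\le x\le q$, choose a reduced $c/r$ with $r\le x/R^6$ and $|h\alpha-c/r|<R^6/(rx)$. If $r\le R^6$, then $\eta_{R^8}(\alpha)<R^6/X$, contrary to the definition of $X$. So $r>R^6$. Vinogradov's bound \cite[Chapter 25]{Da} now gives $\sum_{p\le x}e(hp\alpha)\log p\ll xR^{-3}(\log x)^4$, and \eqref{EQUI} follows by partial summation.

Expanding the square and using \eqref{EQUI}, we find that
$$\sum_{X<p\le q}\frac1p\Big|\sum_{K<d<R}\frac{f(d)}de(dp\alpha)\Big|^2\ll\frac{\log_2q}K+\frac{(\log R)^2}{R^2}.$$
By Cauchy--Schwarz, $T_3(\alpha)\ll K^{-1/2}\log_2q$. Hence $[T_3]_K\ll\log_2q$.

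\emph{Step 3: the terms with $d\le K$.} Let $P$ be the part of $T_2$ with $N<dp\le2N$, where $z\le N\le q^2$. It has $O(N\log(2K)/\log N)$ terms, each of modulus at most $1/N$. Fix $K$ non-overlapping intervals, and let $\mc U$ be as in \eqref{SOB}. We adapt Montgomery's derivation of the arithmetic large sieve \cite{Mo}.

Put $Q=N^{1/5}$. Each difference of two endpoints lies within $2/N$ of at most one fraction of denominator at most $Q^2$. Whenever that fraction exists and is not an integer, mark one prime factor of its denominator. Mark also all primes up to $K$. Let $\mc Q$ be the set of squarefree $s\le Q$ with no marked prime factor. At most $5K^2$ primes are marked, so
$$\sum_{s\in\mc Q}\frac1{\phi(s)}\ge\log Q\prod_{p\text{ marked}}\Big(1-\frac1p\Big)\gg\frac{\log N}{\log2K}.$$
By construction, the translates $\mc U+c/s$ are disjoint as $c/s$ runs over the reduced fractions modulo $1$ with $s\in\mc Q$. Every frequency $n$ of $P$ is coprime to every $s\in\mc Q$, so $c_s(n)=\mu(s)$. By Cauchy--Schwarz,
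$$\frac{|P(\alpha)|^2}{\phi(s)}\le\sum_{\substack{c\bmod s\\(c,s)=1}}\Big|P\Big(\alpha+\frac cs\Big)\Big|^2.$$
Summing over $s$ and integrating over $\mc U$ gives $\int_{\mc U}|P|^2\ll\frac{\log2K}{\log N}\int_0^1|P|^2$. The same holds for $P'$. By \eqref{SOB} we obtain $[P]_K\ll\log(2K)/\log N$. Summing over $N=2^iz$ gives $[T_2]_K\ll\log(2K)\log_2q$, and \eqref{GOAL} follows.

\emph{Step 4: the constant for odd order.} Let $\chi$ have odd order $g\ge3$, and take $K=1$. Then $T^*\ll(\log R)^2/\log q\ll1$. The sine series corresponding to $T_0$ is $F_z+O(1)$, and this is $O((\log_2q)^\kappa)$ by Theorem \ref{FRI}, since $F_z(0)=0$. Put $S(\theta)=\sum_{d<R}f(d)\sin(2\pi d\theta)/d$. By Steps 1 and 2, for each $\alpha$ there is a complex number $w$ of modulus $1$ such that
\begin{align*}
\frac\pi{\sqrt q}\Big|\sum_{n\le\alpha q}\chi(n)\Big|&=\re\sum_{X<p\le q}\frac{wf(p)S(p\alpha)}p+O\big((\log_2q)^\kappa\big)\\
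&\le\sum_{X<p\le q}\frac{H(wS(p\alpha))}p+O\big((\log_2q)^\kappa\big).
\end{align*}
The function $H(wS(\theta))$ has Lipschitz constant $O(R)$ and bounded $L^2$ norm. Its Fej\'er mean of degree $\lfloor R^2\rfloor$ approximates it within $O((\log R)/R)$, and has coefficients of total modulus $O(R)$. By \eqref{EQUI}, the last sum is therefore at most
$$\log_2q\int_0^1H(wS(\theta))\,d\theta+O(1).$$
Since $g$ is odd, the angular distances from $v$ and from $-v$ to $\mu_g$ add up to $\pi/g$, for every $v\ne0$. Hence $H(v)+H(-v)\le2\cos(\pi/2g)|v|$. As $S$ is an odd function,
$$\int_0^1H(wS(\theta))\,d\theta\le\cos\frac\pi{2g}\int_0^1|S(\theta)|\,d\theta\le\cos\frac\pi{2g}\,\Big(\frac{\zeta(2)}2\Big)^{1/2}=\frac{\pi\cos(\pi/2g)}{\sqrt{12}}.$$
This proves \eqref{UNC2}.
\end{proof}

\end{document}
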